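\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\pr}{\mathbf p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}

\title[A short proof of the mass bound for confined currents]
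{A Short Proof of the Mass Bound for Confined Area-Minimizing Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interior mass bound asked for by Lin and recently
established by Jiang and Xie. If an area-minimizing $n$-current lies within
distance $\delta\le 1/(6n)$ of the unit disk and projects onto it with algebraic
multiplicity $Q$, then its mass over the disk of radius $1-3\delta$ is at most
$Q$ times the volume of the unit disk, in any codimension. The proof compares
the current with its image under one explicit Lipschitz map. It uses no volume
doubling, first variation, slicing, or differential inequality. The same map
gives the corresponding local mass bound in hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background and motivation}

Fix $n\ge2$ and $k\ge1$. We write points of $\R^{n+k}=\R^n\times\R^k$ as
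$\xi=(x,z)$, identify $\R^n$ with $\R^n\times\{0\}$, and put $\pr(x,z)=x$.
The open disk of radius $r$ about the origin of $\R^n$ is $D_r$, the cylinder
over it is $\Cyl_r=D_r\times\R^k$, and $\omega_n$ is the volume of $D_1$.

Anderson \cite{Anderson} constructed complete area-minimizing currents in
hyperbolic space with prescribed boundary at infinity. Their regularity near
that boundary was proved by Hardt and Lin \cite{HardtLin} in codimension one,
and by Lin \cite{Lin} for flat chains modulo $2$ in any codimension. Near
infinity, such a current is close to a plane on balls of unit size. To apply
regularity theory one also needs to control its mass there. For integral
currents of higher codimension the projection onto the plane does not obviously
give this control, because sheets of opposite orientation cancel. Lin isolated
the difficulty in \cite[Section~3, Problem~1]{Lin}; we follow the formulation in
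\cite{JXmass}.

\begin{problem}[Lin]\label{prob:Lin}
Suppose that an indecomposable area-minimizing integral $n$-current $T$ in
$\R^{n+k}$ has no boundary in $\Cyl_1$, satisfies $\pr_\#T=Q\cur{D_1}$, and has
support sufficiently close to $D_1$ in Hausdorff distance. Is
$\Mass(T\restr\Cyl_{1/2})$ bounded in terms of $Q$, $n$ and $k$?
\end{problem}

Jiang and Xie \cite[Theorem~1.2]{JXmass} showed that it is, with a bound $C(n)Q$
and without indecomposability. Theirs is the only earlier proof we know of, and
it has two ingredients. The first is a squashing estimate, which goes back to
Lin \cite{Lin} and is developed in \cite[Lemma~3.1]{JXasym}. One slices the
current, fills each slice by means of two homotopies, and integrates the
resulting differential inequality. This bounds the mass in a ball by $CQ$ plus a
small multiple of the mass in a larger ball. The second is the volume doubling
theorem of Colding and Minicozzi \cite{CM} for stationary varifolds in a thin
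slab, which allows the last term to be absorbed. A covering argument completes
the proof.

\subsection{Statement of the results}

We replace all of these steps by a single comparison, and obtain explicit
constants.

\begin{theorem}\label{thm:Lin}
Let $0<\delta\le1/(6n)$, let $Q\ge0$ be an integer, and let $T$ be an
area-minimizing integral $n$-current in $\R^{n+k}$ with
\begin{equation}\label{eq:hypotheses}
 \pr_\#T=Q\cur{D_1},\qquad
 (\partial T)\restr\Cyl_1=0,\qquad
 \supp T\subset\{\dist(\cdot,D_1)\le\delta\}.
\end{equation}
Then
\begin{equation}\label{eq:conclusion}
 \Mass(T\restr\Cyl_{1-3\delta})\le\omega_nQ.
\end{equation}
\end{theorem}

The last condition in \eqref{eq:hypotheses} holds whenever the Hausdorff
distance from $\supp T$ to $D_1$ is at most $\delta$, and $1-3\delta>1/2$. So
Theorem~\ref{thm:Lin} answers Problem~\ref{prob:Lin} and contains
\cite[Theorem~1.2]{JXmass}, with the constants there equal to $\delta_L=1/(6n)$
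and $C_L=\omega_n$. The current $Q\cur{D_1}$ shows that $\omega_n$ is the best
constant in \eqref{eq:conclusion} that is valid for all small $\delta$. Some
collar must be omitted: the graph of $\zeta\mapsto\delta\zeta^N$ over the unit
disk of $\mathbb C$ satisfies \eqref{eq:hypotheses} with $Q=1$ and has mass
$\pi(1+N\delta^2)$.

The boundary of $T$ lies in the $\delta$-tube about the sphere
$\Sigma=\partial D_1$. We construct a map $f$ that fixes this tube, folds the
rest of the $3\delta$-tube back onto it, sends $\Cyl_{1-3\delta}$ onto $D_1$,
and collapses everything else to $\Sigma$. The fold may stretch the directions
along $\Sigma$ slightly, but it contracts all directions normal to $\Sigma$.
Since $\Sigma$ has dimension $n-1$, every $n$-plane contains a normal direction,
and for small $\delta$ the contraction outweighs the stretching. Thus $f$ does
not increase $n$-dimensional area outside $\Cyl_{1-3\delta}$. The part of $T$
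inside this cylinder, whatever its mass, is sent to $Q\cur{D_1}$. Comparing $T$
with $f_\#T$ gives \eqref{eq:conclusion}.

The same map proves the hyperbolic mass bound \cite[Theorem~1.5]{JXmass}. We use
the model
\[
 \Hyp^{n+k}=\{(x,z):x_n>0\},\qquad g_\Hyp=x_n^{-2}(|dx|^2+|dz|^2),
\]
in which $L=\{z=0\}$ is a totally geodesic copy of $\Hyp^n$ and $\pr$ is the
height-preserving projection onto $L$. Hyperbolic balls are denoted by
$B^\Hyp_r(q)$, and $D^L_r(p)=B^\Hyp_r(p)\cap L$ for $p\in L$.

\begin{theorem}\label{thm:hyperbolic}
Let $T$ be a locally area-minimizing integer-rectifiable $n$-current in
$\Hyp^{n+k}$. Let $q\in\Hyp^{n+k}$, $p=\pr(q)$ and $0<\delta\le1/(200n)$, and
let $Q\ge0$ be an integer. Suppose that $(\partial T)\restr B^\Hyp_2(q)=0$, that
$q$ and all points of $\supp T\cap B^\Hyp_2(q)$ are within hyperbolic distance
$\delta$ of $L$, and that
\[
 \pr_\#\bigl(T\restr B^\Hyp_2(q)\bigr)\restr D^L_{3/2}(p)=Q\cur{D^L_{3/2}(p)}.
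\]
Then
\[
 \Mass_\Hyp\bigl(T\restr B^\Hyp_1(q)\bigr)
 \le Q\Vol_\Hyp\bigl(D^L_{3/2}(p)\bigr).
\]
\end{theorem}

This is the mass estimate from which Jiang and Xie deduce, in
\cite[Theorem~1.6]{JXmass}, that the mass-growth hypothesis of \cite{JXasym} can
be dropped. Their deduction applies unchanged.

\begin{remark}\label{rem:credit}
Flattening the interior of the current onto the disk, so that its sheets cancel,
is the idea of the squashing argument in \cite{Lin,JXasym,JXmass}. The use of a
curved tube in place of a cylindrical cutoff was suggested by the barrier
$|x|^{2-n}+\Lambda|z|^2$ of \cite[Section~1]{CM}, in which convexity in $z$
compensates for the tilt of the tangent plane. Area-nonincreasing maps are a
classical tool, used for instance by Lawlor \cite{Lawlor}, and so is collapsing
onto a set of lower dimension \cite{FF}. Our contribution is the map of
Lemma~\ref{lem:fold}, which leaves no error term to absorb. The argument needs
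minimality. It does not reprove the doubling theorems of \cite{CM} and
\cite[Theorem~1.3]{JXmass}, which hold for all stationary integral varifolds.
\end{remark}

Section~\ref{sec:preliminaries} lists the standard facts we use.
Section~\ref{sec:technical} constructs the map, and Section~\ref{sec:proofs}
proves the two theorems. Section~\ref{sec:applications} records two
consequences. The proof of Theorem~\ref{thm:Lin} consists of
Lemma~\ref{lem:fold} and Section~\ref{sec:proof-Lin}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Currents}

Our notation is that of \cite{Federer,Simon}. The mass $\Mass$, the mass measure
$\|S\|$ and the distance $\dist$ are Euclidean unless marked with $\Hyp$.

A compactly supported integer-rectifiable current $S$ is \emph{area minimizing}
if no compactly supported integer-rectifiable current with the same boundary has
smaller mass. A current $T$ of locally finite mass is \emph{locally area
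minimizing} if $\|T\|(U)\le\|T+W\|(U)$ for every relatively compact open set $U$
and every integer-rectifiable cycle $W$ with compact support in $U$. In that
case $T\restr A$ is area minimizing for every relatively compact Borel set $A$,
by the triangle inequality. The same definitions apply to hyperbolic mass.

For a $C^1$ map $g$, let $J_ng=\|\Lambda^nDg\|$ be the product of the $n$
largest singular values of $Dg$. Let $S$ be a compactly supported
integer-rectifiable $n$-current in $\R^{n+k}$ and let
$f:\R^{n+k}\to\R^{n+k}$ be Lipschitz. We use two basic properties of the
pushforward \cite[4.1.14, 4.1.15, 4.1.30]{Federer}.

\begin{enumerate}
\item[(P1)] The current $f_\#S$ is integer rectifiable, is supported in
$f(\supp S)$, and depends only on the restriction of $f$ to $\supp S$. If $f$ is
the identity on $\supp\partial S$, then
$\partial f_\#S=f_\#\partial S=\partial S$.

\item[(P2)] If $f$ agrees on a Borel set $A$ with a map $g$ that is $C^1$ near
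$A$, then for every Borel function $w\ge0$,
\[
 \int w\,d\|f_\#(S\restr A)\|\le\int_A(w\circ f)\,J_ng\,d\|S\|.
\]
\end{enumerate}
Property (P2) is the area formula, together with the fact that $f$ and $g$ have
the same tangential differential at $\|S\|$-almost every point of $A$.

\subsection{Hyperbolic-space conventions}

The following facts are needed only for Theorem~\ref{thm:hyperbolic}; see
\cite[Chapter~4]{Ratcliffe} for the half-space model. The hyperbolic mass of an
$n$-current $S$ is $\int x_n^{-n}\,d\|S\|$. The projection $\pr$ is
$1$-Lipschitz for $g_\Hyp$, and for $\xi=(x,z)$,
\begin{equation}\label{eq:hyp-distance}
 \dist_\Hyp(\xi,\pr(\xi))\le\frac{|z|}{x_n}=\sinh\dist_\Hyp(\xi,L).
\end{equation}
If $e_n=(0,\dots,0,1)\in\R^n$, then $D^L_r(e_n)$ is the Euclidean disk in $L$
with center $(\cosh r)e_n$ and radius $\sinh r$.

\section{A Technical Lemma}\label{sec:technical}

Recall that $\Sigma=\partial D_1\times\{0\}$.

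\begin{lemma}[The folding map]\label{lem:fold}
Let $0<\delta\le1/(6n)$, and put $\rho=1-3\delta$ and
$\kappa=\frac1{6\delta}-n\ge0$. There is a Lipschitz map
$f:\R^{n+k}\to\R^{n+k}$, sending $\overline{\Cyl_1}$ into itself, such that:
\begin{enumerate}
\item[(a)] $f(\xi)=\xi$ if $\dist(\xi,\Sigma)\le\delta$;
\item[(b)] $f(x,z)=(x/\rho,0)$ if $|x|\le\rho$;
\item[(c)] $\R^{n+k}\setminus\Cyl_\rho$ is the union of three disjoint Borel
sets, on each of which $f$ agrees with a smooth map $g$ satisfying
\begin{equation}\label{eq:jacobian}
 J_ng(\xi)\le e^{-\kappa|f(\xi)-\xi|}\le1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=\dist(\xi,\Sigma)=\sqrt{(|x|-1)^2+|z|^2}$, and set
\[
 P(\xi)=\Bigl(\frac{x}{\max\{|x|,\rho\}},\,0\Bigr),
 \qquad
 \lambda(s)=
 \begin{cases}
  1,& s\le\delta,\\[2pt]
  \dfrac{3\delta-s}{2s},& \delta<s<3\delta,\\[6pt]
  0,& s\ge3\delta.
 \end{cases}
\]
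Define
\begin{equation}\label{eq:map}
 f(\xi)=P(\xi)+\lambda(s)\bigl(\xi-P(\xi)\bigr).
\end{equation}
This map is Lipschitz because $P$ is Lipschitz and $\lambda(s)$ is a compactly
supported Lipschitz function of $\xi$. It preserves the convex set
$\overline{\Cyl_1}$ because $0\le\lambda\le1$. Property (a) is immediate, and
(b) holds because $|x|\le\rho$ implies $s\ge3\delta$.

For (c), divide $\{|x|\ge\rho\}$ according to the three cases in the definition
of $\lambda$. Where $s\le\delta$, take $g$ to be the identity. Where
$s\ge3\delta$, take $g(x,z)=(x/|x|,0)$; this map has rank $n-1$, so $J_ng=0$.

On the remaining open set $\{\delta<s<3\delta\}$ the map $f$ is smooth, and we
take $g=f$. Use the coordinates
\[
 \theta=x/|x|\in\mathbb S^{n-1},\qquad v=(|x|-1,z)\in\R^{1+k}.
\]
Then $|v|=s$, the Euclidean metric is $|x|^2d\theta^2+|dv|^2$, and $f$ is the
map $(\theta,v)\mapsto(\theta,\lambda(|v|)v)$. Hence the singular values of $Df$
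are
\[
 \frac{|\pr(f(\xi))|}{|x|}\quad(n-1\text{ times}),\qquad
 \lambda(s)\quad(k\text{ times}),\qquad
 |(s\lambda)'|=\frac12\quad(\text{once}).
\]
Let $d=|f(\xi)-\xi|=(1-\lambda)s$. Since $|x|\ge\rho$ and $d\le s\le3\delta$,
\[
 \frac{|\pr(f(\xi))|}{|x|}\le1+\frac d\rho,\qquad
 \lambda=1-\frac ds\le1-\frac d{6\delta},\qquad
 \frac12\le1-\frac d{6\delta}.
\]
Any $n$ of the singular values include one of the last two kinds. Therefore
\[
 J_nf\le\Bigl(1+\frac d\rho\Bigr)^{n-1}\Bigl(1-\frac d{6\delta}\Bigr)
 \le\exp\Bigl(\frac{(n-1)d}{\rho}-\frac d{6\delta}\Bigr)
 \le e^{-\kappa d},
\]
where the last step uses $\rho\ge1-1/n$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Lin's problem}\label{sec:proof-Lin}

\begin{proof}[Proof of Theorem~\ref{thm:Lin}]
Take $f$ and $\rho$ from Lemma~\ref{lem:fold}. By \eqref{eq:hypotheses}, $T$ has
compact support and finite mass, and every $\xi=(x,z)\in\supp\partial T$ has
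$|x|\ge1$ and so $\dist(\xi,\Sigma)=\dist(\xi,D_1)\le\delta$. By (a) and (P1),
$\partial f_\#T=\partial T$.

Split $T=T_{\rm in}+T_{\rm out}$ with $T_{\rm in}=T\restr\Cyl_\rho$. We have
$\pr_\#T_{\rm in}=Q\cur{D_\rho}$, so (b) gives $f_\#T_{\rm in}=Q\cur{D_1}$. By
(c) and (P2) with $w=1$, we have $\Mass(f_\#T_{\rm out})\le\Mass(T_{\rm out})$.
Since $T$ is area minimizing,
\[
 \Mass(T_{\rm in})+\Mass(T_{\rm out})=\Mass(T)\le\Mass(f_\#T)
 \le\omega_nQ+\Mass(T_{\rm out}).
\]
Subtracting $\Mass(T_{\rm out})$ proves \eqref{eq:conclusion}.
\end{proof}

\subsection{The hyperbolic mass bound}

Hyperbolic mass is a weighted Euclidean mass. The exponential factor in
\eqref{eq:jacobian}, which was not needed above, compensates for the change in
the weight.

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
After a dilation and a horizontal translation preserving $L$, we may assume that
$p=e_n$. Then $D=D^L_{3/2}(p)$ is the Euclidean disk with center
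$c=(\cosh\frac32)e_n$ and radius $R=\sinh\frac32$. Put
\[
 U=B^\Hyp_2(q)\cap\pr^{-1}(D),\qquad S=T\restr U.
\]
The current $S$ minimizes hyperbolic mass, and $\pr_\#S=Q\cur{D}$. By
\eqref{eq:hyp-distance}, every $\xi=(x,z)\in\supp T\cap U$ satisfies
\[
 \dist_\Hyp(\xi,q)\le\tfrac32+2\sinh\delta<\tfrac74,
 \qquad
 |z|\le e^{3/2}\sinh\delta\le3\delta R.
\]
So $\supp S$ is a compact subset of $B^\Hyp_2(q)$. Since $T$ has no boundary in
the open set $U$, it follows that
$\supp\partial S\subset\partial D\times\{|z|\le3\delta R\}$.

Pass to the coordinates $(\xi-c)/R$. Now
\[
 \supp S\subset\overline{\Cyl_1},\qquad
 \pr_\#S=Q\cur{D_1},\qquad
 \supp\partial S\subset\{\dist(\cdot,\Sigma)\le3\delta\},
\]
and hyperbolic mass is Euclidean mass weighted by $w=(x_n+\coth\frac32)^{-n}$.
On $\overline{\Cyl_1}$,
\[
 |\nabla\log w|\le\frac{n}{\coth\frac32-1}=\frac{n(e^3-1)}2<10n.
\]
Apply Lemma~\ref{lem:fold} with $3\delta$ in place of $\delta$, so that
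$\rho=1-9\delta$ and $\kappa=\frac1{18\delta}-n>10n$. As $f$ preserves the
convex set $\overline{\Cyl_1}$, we have $w(f(\xi))\le
e^{\kappa|f(\xi)-\xi|}w(\xi)$ there. By \eqref{eq:jacobian},
$(w\circ f)J_ng\le w$ on $\overline{\Cyl_1}\setminus\Cyl_\rho$. As before,
$\partial f_\#S=\partial S$ and $f_\#(S\restr\Cyl_\rho)=Q\cur{D_1}$. Minimality
and (P2) give
\[
 \int w\,d\|S\|\le\int w\,d\|f_\#S\|
 \le Q\int_{D_1}w\,dx+\int_{\overline{\Cyl_1}\setminus\Cyl_\rho}w\,d\|S\|.
\]
Hence $\Mass_\Hyp(S\restr\Cyl_\rho)\le Q\Vol_\Hyp(D)$.

It remains to check that $B^\Hyp_1(q)$ lies in $U$ and in the cylinder
$\Cyl_\rho$ of the new coordinates. Its projection lies in $D^L_1(p)\subset D$.
In the original coordinates, each point of $D^L_1(p)$ has Euclidean distance
from $c$ less than
\[
 \cosh\tfrac32-\cosh1+\sinh1=R-\bigl(e^{-1}-e^{-3/2}\bigr)<0.95R<\rho R.
\]
This gives both inclusions.
\end{proof}

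\section{Further applications of the mass bound}\label{sec:applications}

Because the constant in \eqref{eq:conclusion} is sharp, it controls the excess
as well as the mass.

\begin{corollary}\label{cor:excess}
In the setting of Theorem~\ref{thm:Lin}, for $0<r\le1-3\delta$,
\[
 0\le\Mass(T\restr\Cyl_r)-Q\omega_nr^n\le3n\delta\,Q\omega_n.
\]
\end{corollary}

\begin{proof}
Projection does not increase mass, so $\|T\|(\pr^{-1}(E))\ge Q|E|$ for every
Borel set $E\subset D_1$. The choice $E=D_r$ gives the lower bound. With
$\rho=1-3\delta$, the choice $E=D_\rho\setminus D_r$ and \eqref{eq:conclusion}
give $\|T\|(\Cyl_r)\le Q\omega_n(r^n+1-\rho^n)$. Finally,
$1-\rho^n\le3n\delta$.
\end{proof}

For $Q=1$ and small $\delta$, this supplies the mass-ratio hypothesis of
Allard's regularity theorem \cite{Allard} directly; compare
\cite[Theorem~5.1]{JXmass}. There is also a global consequence.

\begin{corollary}\label{cor:entire}
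Let $T$ be a locally area-minimizing, locally integral $n$-current in $\R^{n+k}$
with $\partial T=0$. Suppose that
\[
 \sup\{|z|:(x,z)\in\supp T,\ |x|\le R\}=o(R)\quad\text{as }R\to\infty,
\]
and that $\pr_\#T=Q\cur{\R^n}$ with $Q\ge0$. Then
$\|T\|(B_r(q))\le Q\omega_nr^n$ for every Euclidean ball $B_r(q)$.
\end{corollary}

\begin{proof}
Fix $0<\delta\le1/(6n)$. For almost every large $R$, the current
$T\restr\Cyl_R$ is integral, and its dilation by $1/R$ satisfies the hypotheses
of Theorem~\ref{thm:Lin}. Thus $\|T\|(\Cyl_{(1-3\delta)R})\le Q\omega_nR^n$.
This cylinder contains the ball about $q$ of radius $(1-3\delta)R-|q|$. The
ratio $r^{-n}\|T\|(B_r(q))$ is nondecreasing in $r$ by the monotonicity formula
\cite[Section~17]{Simon}, so letting $R\to\infty$ bounds it by
$Q\omega_n(1-3\delta)^{-n}$. Now let $\delta\to0$.
\end{proof}

When $Q=1$, the mass ratios centered at points of $\supp T$ are therefore all
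equal to one. This is the identity from which the Bernstein-type theorem
\cite[Theorem~5.3]{JXmass} is derived.

\begin{thebibliography}{99}

\bibitem{Allard}
W.~K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{Anderson}
M.~T. Anderson, \emph{Complete minimal varieties in hyperbolic space},
Invent. Math. \textbf{69} (1982), 477--494.

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi II, \emph{Minimal submanifolds confined in
space}, arXiv:2605.15031 (2026).

\bibitem{Federer}
H.~Federer, \emph{Geometric Measure Theory},
Grundlehren Math. Wiss. 153, Springer, New York, 1969.

\bibitem{FF}
H.~Federer and W.~H. Fleming, \emph{Normal and integral currents},
Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{HardtLin}
R.~Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing
hypersurfaces in hyperbolic space}, Invent. Math. \textbf{88} (1987), 217--224.

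\bibitem{JXasym}
X.~Jiang and J.~Xie, \emph{Asymptotics of high-codimensional area-minimizing
currents in hyperbolic space}, arXiv:2601.04027 (2026).

\bibitem{JXmass}
X.~Jiang and J.~Xie, \emph{Mass bounds for confined area-minimizing minimal
surfaces}, arXiv:2609.01324 (2026).

\bibitem{Lawlor}
G.~R. Lawlor, \emph{A sufficient criterion for a cone to be area-minimizing},
Mem. Amer. Math. Soc. \textbf{91} (1991), no.~446.

\bibitem{Lin}
F.-H. Lin, \emph{Asymptotic behavior of area-minimizing currents in hyperbolic
space}, Comm. Pure Appl. Math. \textbf{42} (1989), 229--242.

\bibitem{Ratcliffe}
J.~G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed.,
Grad. Texts in Math. 149, Springer, New York, 2006.

\bibitem{Simon}
L.~Simon, \emph{Lectures on Geometric Measure Theory},
Proc. Centre Math. Anal. 3, Australian National University, Canberra, 1983.

\end{thebibliography}

\end{document}
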